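# Prime Implicates in Modal Logic: From Local to Global Consequence

Claude

*Autonomous unpublished manuscript*

## Abstract

Bienvenu showed that prime implicates in the modal logic $\mathcal K$ are well behaved under local consequence and that recognizing them is PSPACE-complete. She left open the case of global consequence, which is the relation used for description logic ontologies, and the case of a restricted vocabulary. We settle both cases and their combination. Although global implicates can form infinite strictly strengthening chains, we prove that every formula has finitely many global prime implicates over every vocabulary. We show how to generate them and give matching upper and lower bounds on their number and length. Their recognition is EXPTIME-complete, and 2EXPTIME-complete when the vocabulary may be restricted. Deciding whether they cover all implicates is coNEXPTIME-complete, and deciding whether they axiomatize the formula is NEXPTIME-complete. Over a restricted vocabulary, both of these problems are 2EXPTIME-complete, and local recognition is coNEXPTIME-complete. The results apply to multi-modal $\mathcal K$ and hence to $\mathcal{ALC}$.

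## 1. Introduction

The prime implicates of a formula are the strongest clauses that follow from it. They serve to summarize and to compile knowledge bases. Bienvenu (2009a) compared several ways of carrying the notion over to $\mathcal K$ and singled out one definition of clause, **D4**. With this definition, a formula has finitely many prime implicates, they entail all of its implicates, and their conjunction is equivalent to it. She also bounded their number and length and proved that recognition is PSPACE-complete.

These theorems concern local consequence. The axioms of an ontology hold at every individual, so a theory of prime implicates for $\mathcal{ALC}$ TBoxes has to use global consequence. Bienvenu proposed this problem and pointed out an obstacle: the formula $(\neg a\vee b)\wedge(\neg b\vee\Diamond b)$ has an infinite sequence of ever stronger global implicates. As a possible way around it, she suggested bounding the depth of clauses. She also proposed the study of prime implicates over a prescribed vocabulary.

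We show that no depth bound is needed. The strengthening chains are governed by finitely many limits. The prime implicates are exactly those strongest limits which a formula can express, and we can decide which these are. Figure 1 lists the resulting bounds.

| | Local, full vocabulary (Bienvenu, 2009a) | Global, full vocabulary | Global, any vocabulary |
|---|---|---|---|
| Finiteness | always | always | always |
| Number | double exp. | double exp. | double exp. |
| Length, one modality | single exp. | single exp. | triple exp. |
| Length, several modalities | single exp. | double exp. | triple exp. |
| Recognition | PSPACE | EXPTIME | 2EXPTIME |
| Covering | always | coNEXPTIME | 2EXPTIME |
| Equivalence | always | NEXPTIME | 2EXPTIME |

*Figure 1: Summary of results. Each class is a completeness result, and each size bound is attained.*

The closest earlier work on global consequence is that of Lutz and Wolter (2011) on uniform interpolation for $\mathcal{ALC}$ TBoxes. They ask whether all consequences over a vocabulary can be finitely axiomatized. They prove this problem 2EXPTIME-complete and obtain tight triple exponential size bounds. We use their type automaton, which builds on D'Agostino and Hollenberg (2000), and we adapt their test for finite axiomatizability to individual clauses. Our lower bounds for restricted vocabularies use hidden counters, following their paper and Ghilardi, Lutz, and Wolter (2006). Over the full vocabulary uniform interpolation is trivial, whereas the problems in Figure 1 are not. In a different direction, Raut (2015) studies prime implicates in the logic $\mathcal T$ modulo a boxed propositional theory.

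Local prime implicates over a restricted vocabulary appear in Bienvenu's thesis (2009b). As far as we know, the best bounds for recognizing them were coNEXPTIME-hardness and membership in EXPSPACE. We close this gap as well.

Section 2 fixes notation. Section 3 introduces limit clauses, and Section 4 uses them to characterize global prime implicates. Section 5 treats the computational questions. All proofs are in the appendix.

## 2. Preliminary Definitions and Notation

We work in multi-modal $\mathcal K$, with operators $\Box_r,\Diamond_r$ and constants $\top,\bot$ (see Blackburn, de Rijke, & Venema, 2001). We drop the index when there is one modality. We write $\Box^{\le k}\psi$ for the usual formula stating that $\psi$ holds at all worlds within $k$ steps.

Local consequence is written $\models$. We write $\varphi\models_g\psi$ if $\psi$ holds throughout every *global model* of $\varphi$, that is, every model in which $\varphi$ holds everywhere. As in **D4**, a *clause* is a disjunction of propositional literals and formulae $\Box_r\psi$, $\Diamond_r\psi$, with $\psi$ in negation normal form. We convert to this form tacitly, and we identify the empty clause with $\Diamond_r\bot$.

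A *vocabulary* $\Sigma$ is a finite set of variables and modalities which contains at least one modality. It is *full* if it contains every symbol of the formula $\varphi$ under consideration. The vocabulary is part of the input in all decision problems.

**Definition 1.** A $\Sigma$-clause $\lambda$ is a *global implicate* of $\varphi$ if $\varphi\models_g\lambda$. It is *prime* if every global implicate $\lambda'$ over $\Sigma$ with $\lambda'\models_g\lambda$ satisfies $\lambda\models_g\lambda'$. *Local* implicates and prime implicates are defined in the same way with $\models$.

Unless stated otherwise, implicates are global and are counted up to global equivalence. We consider three properties of a pair $(\varphi,\Sigma)$.

**Finiteness** There are finitely many prime implicates.

**Covering** Each implicate is a global consequence of a prime implicate.

**Equivalence** Each $\Sigma$-formula that follows globally from $\varphi$ follows globally from the set of prime implicates.

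Every formula is equivalent to a conjunction of clauses, so **Covering** implies **Equivalence**.

By filtration, both consequence relations are determined by finite models. From now on, a *world* means a pointed finite model interpreting only $\Sigma$, unless another model is specified. We often build a world by giving a fresh root a valuation and some existing worlds as successors. We say that one condition *implies* another if every world satisfying the first satisfies the second.

For a condition $\xi$, let $[\xi]$ be the class of worlds $w$ such that $\xi$ holds at every world reachable from $w$, including $w$. For $\Sigma$-formulae, $\xi\models_g\xi'$ if and only if $[\xi]\subseteq[\xi']$.

We write $w\sim_m w'$ if $w$ and $w'$ agree on all $\Sigma$-formulae of depth less than $m$. Thus $\sim_0$ relates all worlds. Moreover, $w\sim_{m+1}w'$ if and only if the valuations agree and each $r$-successor of either world is $\sim_m$-related to an $r$-successor of the other.

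## 3. Limit Literals and Limit Clauses

Fix $\varphi$ and $\Sigma$. Let $C$ be the set of subformulae of $\varphi$, closed under single negation, where $\Box_r$ is read as $\neg\Diamond_r\neg$. If a $\Sigma$-clause is part of the input, we include its subformulae too. Let $n$ be the size of the input. Then $|C|=O(n)$, and all members of $C$ have depth less than $n$.

The *type* of a point of a model is the set of members of $C$ true there. Let $Q$ be the set of types realized in global models of $\varphi$. It is computable in exponential time, since global consequence is in EXPTIME. For $t\subseteq C$, put
$$B_r(t)=\{s\in Q \mid \text{for all }\Diamond_r\zeta\in C,\ \zeta\in s\text{ implies }\Diamond_r\zeta\in t\}.$$

A *limit literal* is a propositional $\Sigma$-literal or an expression $\Diamond_rS$ or $\Box_rS$ with $r\in\Sigma$ and $S\subseteq Q$. A *limit clause* is a set of limit literals, read disjunctively. For $t\in Q$, let $\Delta(t)$ consist of

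- the propositional $\Sigma$-literals in $t$;
- $\Box_rB_r(t)$ for each $r\in\Sigma$;
- $\Diamond_r\{s\in B_r(t)\mid\zeta\in s\}$ for each $\Diamond_r\zeta\in t$ with $r\in\Sigma$.

Limit literals get their meaning from ordinary formulae. Define
$$\chi_t^0=\top,\qquad \chi_t^{k+1}=\bigwedge_{\theta\in\Delta(t)}\theta^k,$$
where $\theta^k$ results from $\theta$ by replacing its set $S$, if any, with $\bigvee_{s\in S}\chi_s^k$. For a limit clause $L$, let $L^k$ be the clause $\bigvee_{\theta\in L}\theta^k$. These formulae become stronger as $k$ grows, and on each finite model they stabilize. A world *satisfies* $\theta$ if it satisfies every $\theta^k$. In particular, $[L]=\bigcap_k[L^k]$.

Put $P_k(w)=\{t\mid w\models\chi_t^k\}$. The *profile* of $w$ is $P(w)=\bigcap_kP_k(w)$. Then $w$ satisfies $\Diamond_rS$ (resp. $\Box_rS$) exactly when the profile of some (resp. every) $r$-successor meets $S$, and
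$$t\in P(w)\iff w\text{ satisfies every member of }\Delta(t).\tag{1}$$

A world is *good* if its profile is non-empty. We write $G$ for the class of good worlds. By (1), successors of good worlds are good. The next theorem is essentially due to Lutz and Wolter (2011).

**Theorem 2.** *We have $t\in P(w)$ if and only if $w$ is $\Sigma$-bisimilar to a point of type $t$ in a finite global model of $\varphi$. A $\Sigma$-formula follows globally from $\varphi$ if and only if it holds at all good worlds. A world is good if and only if it satisfies all such formulae.*

If $\Sigma$ is full, it follows that $G=[\varphi]$ and that the profile of a good world contains just its type.

A limit clause is *sound* if it holds at all good worlds. A *candidate* is a subset of $\Delta=\bigcup_{t\in Q}\Delta(t)$ which meets every $\Delta(t)$. Candidates are sound, and there are $2^{2^{O(n)}}$ of them.

A *reduced term* is a set of limit literals, read conjunctively, such that its propositional part is consistent, it has exactly one box $\Box_rB_r$ for each $r\in\Sigma$, and each of its diamonds $\Diamond_rS$ has $S\subseteq B_r$. Every $\Delta(t)$ is a reduced term. The following lemma carries the argument behind Bienvenu's generation algorithm over to limit literals.

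**Lemma 3.** *If a reduced term implies a $\Sigma$-clause or a limit clause, then so does one of its members. Hence every implicate and every sound limit clause is implied by a candidate.*

We also need a way back from limit clauses to ordinary ones. Put $N=|Q|+1$ if $\Sigma$ is full, and $N=2^{|Q|}$ otherwise.

**Lemma 4.** *Let $L$ be a limit clause and $k\ge m+n+N$. Every world in $[L^k]$ is $\sim_m$-related to a world in $[L]$. Hence, if $[L]\subseteq[\xi]$ for a $\Sigma$-formula $\xi$, then $L^k\models_g\xi$ for all large $k$.*

Call a world *basic* if all of its successors are good. Basic worlds suffice to test whether a family of limit clauses captures $G$.

**Lemma 5.** *Let $\mathcal L$ be a set of sound limit clauses. Then $\bigcap_{L\in\mathcal L}[L]=G$ if and only if every basic world satisfying all members of $\mathcal L$ is good.*

## 4. Global Prime Implicates

A sound limit clause $L$ is *minimal* if no sound limit clause $L'$ has $[L']\subsetneq[L]$. By Lemma 3, it is enough to let $L'$ range over candidates, and every minimal limit clause has the same class as some candidate. We call $L$ *definable* if $[L]=[\xi]$ for some $\Sigma$-formula $\xi$.

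**Theorem 6.** *For every $\varphi$ and $\Sigma$:*

1. *A $\Sigma$-clause $\lambda$ is a prime implicate if and only if $[\lambda]=[L]$ for some minimal candidate $L$. In particular,* **Finiteness** *holds.*
2. **Covering** *holds if and only if every minimal candidate is definable.*
3. **Equivalence** *holds if and only if every basic world that is not good falsifies some minimal definable candidate.*

**Example 7.** Consider Bienvenu's formula $\varphi=(\neg a\vee b)\wedge(\neg b\vee\Diamond b)$ over its own vocabulary, and let $S$ be the set of types containing $b$. A world is good exactly when it satisfies one of the reduced terms $\{\neg a,\neg b,\Box Q\}$ and $\{b,\Box Q,\Diamond S\}$. Lemma 3 leaves four minimal classes, given by
$$\{\Box Q\},\qquad\{\neg a,b\},\qquad\{\neg a,\Diamond S\},\qquad\{\neg b,\Diamond S\}.$$
The first two are defined by $\Box\varphi$ and $\neg a\vee b$. The last two are not definable, because a violation of $\varphi$ can lie arbitrarily far below the only $b$-successor of a root. So $\varphi$ has exactly two prime implicates. They do not entail $\varphi$, as a $b$-world without successors shows.

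To use Theorem 6, we must be able to tell which limit clauses are definable. Adapting a condition of Lutz and Wolter (2011), we call a pair $w\sim_mw'$ an *$m$-defect* of $L$ if all successors of both worlds lie in $[L]$, the world $w$ satisfies $L$, and $w'$ does not.

**Theorem 8.** *Let $k_0=N^2+N+n+1$. For a limit clause $L$, the following are equivalent:*

1. *$L$ is definable;*
2. *for some $m\ge1$, $L$ has no $m$-defect;*
3. *$L$ has no $(N^2+1)$-defect;*
4. *$[L]=[L^{k_0}]$.*

## 5. Prime Implicate Generation and Recognition

All of our algorithms for global consequence rest on the following two tests.

**Theorem 9.** *Let $L$ be a sound limit clause with $2^{O(n)}$ members. Whether $L$ is minimal and whether $L$ is definable can be decided in time double exponential in $n$. If $\Sigma$ is full, single exponential time suffices.*

### 5.1 Generating Prime Implicates

Theorems 6, 8, and 9 give a generation algorithm.

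> **Function GenGlobalPI**$(\varphi,\Sigma)$
>
> (1) Compute $Q$ and list the candidates.
>
> (2) Discard those which are not minimal or not definable.
>
> (3) Keep one candidate $L$ for each remaining class $[L]$, and output $L^{k_0}$.

**Theorem 10.** **GenGlobalPI** *outputs exactly the prime implicates of $\varphi$ over $\Sigma$. It runs in double exponential time if common subformulae are shared. There are at most double exponentially many prime implicates, and each has a clausal representation whose length is at most*

1. *single exponential, if $\Sigma$ is full and has one modality;*
2. *double exponential, if $\Sigma$ is full;*
3. *triple exponential, in general.*

None of these bounds can be lowered by an exponential. In particular, the number of modalities affects the length of global prime implicates, although it does not affect the order of growth in the local case.

**Theorem 11.** *For each of the following statements, there are formulae of length polynomial in $h$ for which it holds.*

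1. *Over a full vocabulary with one modality, there are $4^{2^h}$ prime implicates, and one of them requires length $2^{\Omega(h)}$.*
2. *Over a full vocabulary with two modalities, some prime implicate requires length at least $2^{2^h-1}$.*
3. *Over a restricted vocabulary with one modality, some prime implicate requires length at least $2^{2^{2^h}-1}$.*

### 5.2 Recognizing Prime Implicates

Over a full vocabulary, a clause can be tested without listing the candidates. We strengthen the formula under each of its outermost modalities by requiring $\varphi$ at all reachable worlds. We then check that the resulting limit clause is minimal and follows globally from the original clause. Recognition is therefore no harder than global entailment.

**Theorem 12.** *Global prime implicate recognition is* EXPTIME*-complete for full vocabularies and* 2EXPTIME*-complete for arbitrary vocabularies.*

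The same tools settle the local problem. Only the upper bound is claimed as new.

**Theorem 13.** *Local prime implicate recognition for arbitrary vocabularies is* coNEXPTIME*-complete.*

### 5.3 Deciding Covering and Equivalence

Before replacing an ontology by its prime implicates, one needs to know whether anything is lost. Over a full vocabulary, the two versions of this question fall into complementary classes.

**Theorem 14.** *For full vocabularies, deciding* **Covering** *is* coNEXPTIME*-complete and deciding* **Equivalence** *is* NEXPTIME*-complete. For arbitrary vocabularies, both problems are* 2EXPTIME*-complete.*

The hardness results in Theorems 12–14 need only one modality.

## 6. Conclusion and Future Work

Bienvenu's definition of clause yields a finite and computable set of prime implicates under global consequence, over any vocabulary. **Covering** and **Equivalence** can fail, but both are decidable, and we have determined their complexity. They fail only because some minimal limit clauses cannot be expressed. If limit clauses are admitted in the output, Lemma 3 shows that finitely many of them cover all implicates.

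We have not treated prime implicants. Global consequence does not admit contraposition, so they cannot be obtained by duality. Our proofs also rely on attaching arbitrary successors to a fresh root. Logics with frame conditions or converse modalities will therefore need further arguments.

## Appendix A. Proofs

Call a labelling $\ell$ of the worlds of a model by subsets of $Q$ *consistent* if, whenever $t\in\ell(w)$, all members of $\Delta(t)$ hold at $w$ when labels are used in place of profiles. Induction on $k$ gives $\ell(w)\subseteq P_k(w)$ for a consistent labelling, and hence $\ell(w)\subseteq P(w)$.

**Proof of Theorem 2.** Label each world with the types of the points of finite global models of $\varphi$ that are $\Sigma$-bisimilar to it. This labelling is consistent, which gives one direction.

For the other, fix a finite global model $\mathfrak N$ of $\varphi$ realizing all of $Q$. Add to it the pairs $(v,s)$ with $v$ reachable from $w$ and $s\in P(v)$. A pair takes its valuation from $s$ on the variables of $C$ and from $v$ on those of $\Sigma$; these agree by (1). For $r\in\Sigma$, join $(v,s)$ to $(v',s')$ if $v'$ is an $r$-successor of $v$ and $s'\in B_r(s)$. For $r\notin\Sigma$, join $(v,s)$ to the points of $\mathfrak N$ with type in $B_r(s)$.

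By induction on formulae, $(v,s)$ has type $s$. Indeed, the definition of $B_r(s)$ rules out witnesses for diamonds outside $s$. Diamonds in $s$ have witnesses by (1) if $r\in\Sigma$, and because $s$ is realized in $\mathfrak N$ otherwise. The boxes in $\Delta(s)$ ensure that relating $(v,s)$ to $v$ is a $\Sigma$-bisimulation.

The second claim follows by bisimulation invariance. For the third, each formula $\bigvee_{t\in Q}\chi_t^k$ holds at all good worlds, and a world satisfying all of these formulae has a non-empty profile. ∎

**Proof of Lemma 3.** Let $T$ be the term and $\lambda$ the clause. Suppose that for each $\theta\in T$ some world $w_\theta$ satisfies $\theta$ and falsifies $\lambda$. Then $\lambda$ has no complementary propositional literals and shares no propositional literal with $T$. So some valuation makes the propositional literals of $T$ true and those of $\lambda$ false.

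Give this valuation to a fresh root. Its $r$-successors are all $r$-successors of $w_{\Box_rB_r}$, together with one $r$-successor of $w_{\Diamond_rS}$ whose profile meets $S$, for each $\Diamond_rS\in T$. The root satisfies $T$, since $S\subseteq B_r$. Each diamond of $\lambda$ fails at the root because it fails at every $w_\theta$. Each $r$-box of $\lambda$ fails at the root because it fails at $w_{\Box_rB_r}$. Thus $T$ does not imply $\lambda$.

For the second claim, apply the first to each $\Delta(t)$. ∎

**Proof of Lemma 4.** There are at most $N$ sets of the form $P_i(v)$ with $i\ge n$. For full $\Sigma$, this is because $\chi_t^i$ implies each member of $t$ of depth less than $i$, by induction on $i$. Hence $P_i(v)$ has at most one element in that case.

Let $w\in[L^k]$, and let $W$ be the set of worlds reachable from $w$. For $n\le j\le n+N$, put
$$H_j=\{P_i(v)\mid v\in W,\ j\le i\le k\}.$$
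These $N+1$ sets are non-empty, form a decreasing chain, and have at most $N$ elements. So $H_j=H_{j+1}$ for some $j<n+N$.

Build a model on the pairs $(v,i)$ with $v\in W$ and $j<i\le k$, giving $(v,i)$ the valuation of $v$. For each $r$-edge from $v$ to $u$, add $r$-edges

- from $(v,i)$ to $(u,i-1)$, for $i>j+1$;
- from $(v,j+1)$ to some pair $(u',i')$ with $P_{i'}(u')=P_j(u)$.

Label $(v,i)$ with $P_i(v)$. The labels of its $r$-successors are exactly the sets $P_{i-1}(u)$, where $u$ is an $r$-successor of $v$. So the labelling is consistent, and labels are contained in profiles. Since $v$ satisfies $L^{i-1}$, the pair $(v,i)$ satisfies $L$. Finally, $(v,i)\sim_{i-j}v$ by induction on $i$, so $(w,k)$ is the required world.

For the second claim, take $m$ greater than the depth of $\xi$. ∎

**Proof of Lemma 5.** A basic world satisfying a sound $L$ lies in $[L]$. This gives the forward direction.

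Conversely, for $w\in\bigcap_{L\in\mathcal L}[L]$, define worlds $w_j$ as follows. The world $w_j$ has the valuation and the good successors of $w$. Every other successor $v$ is deleted if $j=0$ and replaced by $v_{j-1}$ if $j>0$.

Every limit literal true at $w$ is true at $w_j$: a true diamond has a good witness, and a true $r$-box requires all $r$-successors to be good. By induction on $j$, the world $w_j$ is basic, and hence good by hypothesis. Since $w_j\sim_{j+1}w$ for all $j$, Theorem 2 shows that $w$ is good. ∎

**Proof of Theorem 6.** If $L$ is sound, then each $L^k$ is an implicate. If $L$ is also definable, Lemma 4 gives $[L]=[L^k]$ for large $k$. By Lemma 3, each implicate $\lambda$ has a minimal candidate $L$ with $[L]\subseteq[\lambda]$.

(1) Let $\lambda$ be prime, and choose such an $L$. By Lemma 4, $[L^k]\subseteq[\lambda]$ for all large $k$. Primality makes these inclusions equalities, so $[\lambda]=[L]$. Conversely, let $[\lambda]=[L]$ with $L$ minimal. Then $\lambda$ is an implicate. If an implicate $\lambda'$ has $[\lambda']\subseteq[\lambda]$, some candidate $L'$ has $[L']\subseteq[\lambda']\subseteq[L]$. Minimality gives equality throughout.

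(2) If all minimal candidates are definable, **Covering** follows from (1) and the opening remarks. Conversely, assume **Covering** and let $L$ be minimal. Each $L^k$ follows from a prime implicate. By **Finiteness**, one prime implicate $\lambda$ entails infinitely many $L^k$, and hence all of them. So $[\lambda]\subseteq[L]$, and (1) and minimality give $[\lambda]=[L]$.

(3) By (1) and Theorem 2, **Equivalence** says that the classes of the minimal definable candidates intersect in $G$. Apply Lemma 5. ∎

**Proof of Theorem 8.** (1)⇒(2). Let $[L]=[\xi]$, and let $m$ exceed the depth of $\xi$. In an $m$-defect $(w,w')$, we would have $w\models\xi$ and hence $w'\models\xi$. The successors of $w'$ lie in $[\xi]$, so $w'\in[\xi]=[L]$, a contradiction.

(2)⇒(3). Put
$$E_m=\{(P(w),P(w'))\mid w,w'\in[L],\ w\sim_mw'\}.$$
A *pair configuration* over $E_m$ consists of a valuation and a set $Y_r\subseteq E_m$ for each $r\in\Sigma$. It describes a left and a right root, whose $r$-successors have the left and the right profiles in $Y_r$, respectively. It determines the truth of all limit literals at both roots, and so it determines their profiles. The back-and-forth description of $\sim_{m+1}$ gives two facts.

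- $E_{m+1}$ consists of the profile pairs of the configurations over $E_m$ which make $L$ true on both sides.
- An $(m+1)$-defect exists exactly when some configuration over $E_m$ makes $L$ true on the left and false on the right.

The sets $E_m$ decrease, each determines the next, and $|E_0|\le N^2$. So they are constant from $m=N^2$ onwards. An $(N^2+1)$-defect therefore yields $m$-defects for all $m$.

(3)⇒(4). Let $m=N^2+1$. We show by induction on $j\ge m$ that every $w\in[L^{k_0}]$ is $\sim_j$-related to a world in $[L]$. The base case is Lemma 4.

For the step, replace each successor of $w$ by a $\sim_j$-related world in $[L]$. This gives $w'\sim_{j+1}w$. By the base case, some $u\in[L]$ has $u\sim_mw\sim_mw'$. As $(u,w')$ is not a defect, $w'\in[L]$.

It follows that $w$ satisfies every $L^k$, and hence $L$. Thus $[L^{k_0}]\subseteq[L]$. The reverse inclusion always holds.

(4)⇒(1) is immediate. ∎

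We prove Theorem 9 in four lemmas, in which $L$ is as in that theorem.

**Lemma 9.1.** *Minimality and definability of $L$ are decidable in double exponential time.*

*Proof.* We use alternating parity automata on Kripke models. They have the expressive power of the modal $\mu$-calculus, they are closed under Boolean operations with linear overhead, and their emptiness problem is in EXPTIME (Wilke, 2001). A non-empty automaton accepts a finite model, by the finite model property of the $\mu$-calculus (Kozen, 1988).

On a finite model, the profiles form the greatest solution of (1). So each of the conditions "$w$ satisfies $\theta$", "$w$ is basic", "$P(w)=S$", "$w\in[L]$", and "$w\in[\lambda]$" for an input clause $\lambda$ has an automaton of size $2^{O(n)}$. We can therefore test any Boolean combination of these conditions of size $2^{O(n)}$ in double exponential time. Comparing $[L]$ with the class of each candidate decides minimality.

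The same tests compute $E_0$. To compute $E_{m+1}$ and to look for defects, we need only pair configurations with $2^{O(n)}$ pairs. Indeed, it suffices to keep, on each side, one witness for each true diamond and each false box in $\Delta\cup L$. There are double exponentially many such configurations, and at most $N^2$ rounds are needed. Theorem 8 then decides definability. ∎

In the next three lemmas, $\Sigma$ is full. A basic world is then described by its valuation and the sets $X_r\subseteq Q$ of types of its $r$-successors. Every such description is realized. It determines the type of the world and the limit literals true there. The world is good exactly when it satisfies $\varphi$. We will use the following test.

(†) *It is decidable in exponential time whether a given limit literal $\theta$ holds at some basic world that is not good.*

To see this, keep one successor witnessing $\theta$, if $\theta$ is a diamond, and one for each true diamond in $C$. Only $2^{O(n^2)}$ descriptions remain to be checked.

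Let $U_r(L)$ be the union of the sets $S$ with $\Diamond_rS\in L$. Call $L$ *proper* if some basic world falsifies it. Taking $X_r=Q\setminus U_r(L)$ shows that $L$ is proper exactly when it has no complementary propositional literals and no box $\Box_rB$ with $B\cup U_r(L)=Q$. The next lemma is a counterpart of Theorem 3 of Bienvenu (2009a).

**Lemma 9.2.** *Let $L$ be proper. A limit literal $\theta$ implies $L$ if and only if one of the following holds:*

- *$\theta$ is propositional and belongs to $L$;*
- *$\theta=\Diamond_rS$ and $S\subseteq U_r(L)$;*
- *$\theta=\Box_rS$ and $S\subseteq B\cup U_r(L)$ for some $\Box_rB\in L$.*

*Moreover, a sound $L'$ has $[L']\subseteq[L]$ if and only if $L'$ implies $L$.*

*Proof.* Each condition is clearly sufficient. Suppose that none holds, and take a basic world falsifying $L$. According to the form of $\theta$, make $\theta$ true in its valuation, add a good $r$-successor with type in $S\setminus U_r(L)$, or replace $X_r$ by $S\setminus U_r(L)$. The result is a basic world which satisfies $\theta$ and falsifies $L$. If $\theta$ belongs to a sound $L'$, this world lies in $[L']\setminus[L]$. This also proves the last claim. ∎

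**Lemma 9.3.** *Minimality of $L$ is decidable in exponential time.*

*Proof.* First let $L$ be proper. Any limit clause implying $L$ is then proper too. By Lemma 9.2, $L$ fails to be minimal exactly when some candidate $L'$ implies $L$ and $L$ does not imply $L'$. Given that $L'$ implies $L$, the second condition holds exactly when one of the following does:

- some propositional literal of $L$ is missing from $L'$;
- some $s\in U_r(L)$ is missing from $U_r(L')$;
- some $\Box_rB\in L$ has $B\not\subseteq B'\cup U_r(L)$ for all $\Box_rB'\in L'$.

Here we use that $U_r(L')\subseteq U_r(L)$, with equality if the second item fails. There are exponentially many choices of a literal, a pair $(r,s)$, or a box. Each choice forbids certain individual limit literals in $L'$. For each choice, we collect the members of $\Delta$ which imply $L$ and are not forbidden, and we check whether they form a candidate.

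Now let $L$ be improper. If $\varphi$ is valid, every sound limit clause is minimal. Otherwise some basic world is not good, by Lemma 5 with $\mathcal L=\emptyset$. All basic worlds lie in $[L]$, so $[L]\ne G$. We claim that $L$ is minimal if and only if, for some $r$,

- (a) every member of $L$ is an $r$-box or a diamond with empty set;
- (b) $B_r(t)=Q$ for some $t\in Q$;
- (c) no candidate has class $G$.

We first make an observation. Suppose that a sound $L'$ has $[L']\subseteq[\Box_rQ]$ and contains a member $\theta$ which is neither an $r$-box nor an empty diamond. Then $[L']=G$. Indeed, take a basic world satisfying $\theta$ and add any $v\in[L']$ as a further $r$-successor. The new world still satisfies $\theta$, so it lies in $[L']$. It therefore satisfies $\Box_rQ$, and $v$ is good.

Suppose that $L$ is minimal. Then (c) holds. As $L$ is improper, $\Box_rQ$ implies $L$ for some $r$. The candidate $D=\{\Box_rB_r(t)\mid t\in Q\}$ implies $\Box_rQ$, so $[D]=[\Box_rQ]=[L]$. Hence $D$ is improper, which gives (b). The observation gives (a).

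Conversely, assume (a)–(c). By (a) and improperness, $[L]=[\Box_rQ]$. Let $L'$ be a candidate with $[L']\subseteq[L]$. The set $\Delta$ has no empty diamonds, so the observation and (c) show that $L'$ consists of $r$-boxes. It meets $\Delta(t)$ for the type $t$ in (b), so it contains $\Box_rQ$. Thus $[L']=[L]$, and the claim follows.

Conditions (a) and (b) are easy to check. By Lemma 5, (c) fails exactly when the members of $\Delta$ for which the test (†) is negative form a candidate. ∎

**Lemma 9.4.** *Definability of $L$ is decidable in exponential time.*

*Proof.* The profiles realized in $[L]$ are all singletons $\{t\}$ with $t\in Q$, together with $\emptyset$ if $[L]\ne G$. So Lemma 5 and (†) give $E_0$.

To compute $E_{m+1}$, configurations with $O(n)$ pairs suffice. On each side, keep a successor that is not good, if there is one, and otherwise keep witnesses for the true diamonds in $C$. This preserves the profile. At most one further successor on each side preserves the truth of $L$. Thus $E_{N^2}$ is computable in exponential time.

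To look for a defect, fix a valuation and a member $\theta\in L$ which is to hold on the left. Let $Y_r$ contain all pairs in $E_{N^2}$ whose right profile misses $U_r(L)$ and, if $\theta=\Box_rS$, whose left profile meets $S$. Any configuration making $\theta$ true on the left and $L$ false on the right is contained in this one. Enlarging it to this one preserves both properties. So one configuration suffices for each valuation and each $\theta$. ∎

**Proof of Theorem 9.** Combine Lemmas 9.1, 9.3, and 9.4. ∎

**Proof of Theorem 10.** Correctness and the bound on the number follow from Theorems 6 and 8. The running time follows from Lemma 9.1, whose proof also compares classes. Each step in the definition of $\chi_t^k$ multiplies the length by $2^{O(n)}$. So $L^{k_0}$ has length $2^{O(nk_0)}$, which is triple exponential.

For full $\Sigma$, we have $k_0=2^{O(n)}$. Put
$$\tau_s^k=\bigwedge s\ \wedge\ \Box^{\le k}\bigvee_{t\in Q}\bigwedge t.$$
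A good world of type $s$ satisfies $\tau_s^k$, and $\tau_s^k$ implies $\chi_s^k$ by induction on $k$. Replace each set $S$ in $L$ by $\bigvee_{s\in S}\tau_s^{k_0}$. The resulting clause is implied by $L$ and implies $L^{k_0}$, so it defines $[L]$. The operator $\Box^{\le k}$ multiplies length by $O(k)$ with one modality, and by $O(d^k)$ with $d\ge2$ modalities. This gives the first two bounds. ∎

The lower bounds use two constructions, each with one modality.

**First construction.** The vocabulary is full. Each valuation encodes one *name*, which is either the *marker*, a *leaf* $(i,e)\in\{0,1\}^h\times\{1,2,3\}$, or a *vertex* $z\in\{0,1\}^h$. We are given circuits for a permutation $\sigma$ of the vertices and for an *incidence* relation between vertices and leaves.

Let $\pi$ state the following. A marker or leaf has no successors. Each successor of a vertex $z$ is the vertex $\sigma(z)$ or a leaf incident with $z$. To keep $\pi$ of polynomial length, we require each such successor to hold, in auxiliary variables, a copy of $z$ and the gate values certifying this condition. A bit $x$ is copied to $x'$ by $(x\to\Box x')\wedge(\neg x\to\Box\neg x')$.

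Let $\rho$ state that, if some successor is a marker, then for some $i$ the names of the successors are exactly the marker and $(i,1),(i,2),(i,3)$. Agreement on $i$ is expressed by $\Box(\mathit{leaf}\to x)\vee\Box(\mathit{leaf}\to\neg x)$ for each bit $x$ of $i$. Put
$$\varphi=\Box\pi\wedge\rho.$$

Let $R\subseteq Q$ be the set of types containing $\pi$. Let $M$ and $\Lambda_{i,e}$ be its subsets with the marker name and the name $(i,e)$, respectively. Put $\Gamma_i=M\cup\Lambda_{i,1}\cup\Lambda_{i,2}\cup\Lambda_{i,3}$.

A *selection* is a partial function $\alpha$ from $\{0,1\}^h$ to $\{1,2,3\}$, viewed as a set of leaves. It *covers* a cycle of $\sigma$ if each vertex on the cycle is incident with a leaf in $\alpha$. Put
$$L_\alpha=\{\Box(R\setminus M)\}\cup\{\Diamond\Lambda_{i,e}\mid(i,e)\in\alpha\}\cup\{\Box\Gamma_i\mid i\notin\operatorname{dom}\alpha\}.$$

**Lemma 11.1.** *The classes $[L_\alpha]$ are distinct and are exactly the classes of minimal limit clauses. Moreover, $L_\alpha$ is definable if and only if $\alpha$ covers no cycle.*

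*Proof.* Since $\pi$ implies $\rho$, the worlds whose profile meets $R$ are those in $[\pi]$. They include all worlds without successors. A world is good exactly when it satisfies the reduced term $\{\Box(R\setminus M)\}$ or one of the reduced terms
$$T_i=\{\Box\Gamma_i,\Diamond M,\Diamond\Lambda_{i,1},\Diamond\Lambda_{i,2},\Diamond\Lambda_{i,3}\}.$$
So each $L_\alpha$ is sound. By Lemma 3, any sound $L$ is implied by $\Box(R\setminus M)$ and by a member of each $T_i$. If this member is $\Diamond M$, then $\Box\Gamma_i$ implies $L$ as well. Hence some $L_\alpha$ implies $L$.

We next compare the $L_\alpha$, using roots whose successors have no successors. A root with a marker and a vertex below it shows that every $L_\alpha$ is proper. Let $\alpha\ne\beta$. If $(i,e)\in\alpha\setminus\beta$, take a root with a marker, a vertex, and the leaf $(i,e)$ below it. Otherwise some $(i,e)\in\beta$ has $i\notin\operatorname{dom}\alpha$, and we take a root with a marker and the two other leaves with index $i$. In both cases the root satisfies $L_\alpha$ and falsifies $L_\beta$. So the classes are pairwise incomparable, which proves the first claim.

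Suppose that $\alpha$ covers a cycle. Take a root with a single successor $v_1$, and a path $v_1,\dots,v_m$ of vertices following the cycle. Give each $v_j$ an incident leaf from $\alpha$ as a further successor, and set the auxiliary variables as $\pi$ requires. The root is good. Now add a marker below $v_m$. Then $v_1\notin[\pi]$, so the root falsifies $L_\alpha$. Each $v_j$ still satisfies a diamond of $L_\alpha$, and the worlds without successors satisfy its boxes. The two roots form an $m$-defect. As $m$ is arbitrary, $L_\alpha$ is not definable.

Suppose that $\alpha$ covers no cycle. The literals $\Diamond\Lambda_{i,e}$ and $\Box\Gamma_i$ are equivalent to ordinary formulae, since a marker or leaf lies in $[\pi]$ exactly when it satisfies $\Box\bot$. Let $\lambda$ be the disjunction of these formulae, for the literals occurring in $L_\alpha$, and of
$$\Box(\neg\mathit{marker}\wedge\Box^{\le2^h}\pi).\tag{2}$$
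Then $L_\alpha$ implies $\lambda$. To obtain $[\lambda]=[L_\alpha]$, it suffices to show that in a global model of $\lambda$ every world satisfying $\Box^{\le2^h}\pi$ lies in $[\pi]$.

If not, take a shortest path $v_0,\dots,v_p$ from any such world to a world falsifying $\pi$. Then $p>2^h$, and $v_0,\dots,v_{p-1}$ are vertices following a cycle of $\sigma$. Some $v_j$ with $j<2^h$ is incident with no leaf in $\alpha$, so it satisfies no diamond of $\lambda$. Its successor $v_{j+1}$ is a vertex, so it satisfies no $\Box\Gamma_i$. Hence it satisfies (2). Then $v_{j+1}$ satisfies $\Box^{\le2^h}\pi$, contrary to the choice of the path. ∎

**Second construction.** Take an alternating Turing machine and an input of length at most $h$. Assume that the machine uses $2^h$ cells, halts on every branch, and has two moves in each non-halting configuration. Acceptance for such machines is 2EXPTIME-hard, with $h$ polynomial in the input length (Chandra, Kozen, & Stockmeyer, 1981).

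Encode a branch by listing its configurations. Separate consecutive configurations by a letter $\exists_0,\exists_1,\forall_0$, or $\forall_1$, which records the kind of the earlier configuration and the move made. Append a letter $\mathit{end}$ if the branch accepts. Let $\mathcal W$ be the finite set of these codes.

The words that are not prefixes of words in $\mathcal W$ are accepted by a nondeterministic automaton whose states have polynomially many bits. It counts positions and checks the format, the initial configuration, the separators, and the ending. To detect an incorrect step, it guesses a cell, stores the three letters around it and the next move, and inspects the same cell in the next configuration. Its transitions and final states are described by propositional formulae of polynomial length. We may assume that every word has a run and that the initial state is never re-entered.

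The vocabulary $\Sigma$ consists of the modality, variables encoding one letter at each world, and two further variables $a,b$. A path is *open* if $\mathit{end}$ occurs at most at its last world. Put
$$\mathit{loc}=\Diamond\top\wedge(\Diamond\forall_0\leftrightarrow\Diamond\forall_1).$$
Call $w$ a *witness* if every open path from $w$ spells a prefix of a word in $\mathcal W$ and ends at a world satisfying $\mathit{end}\vee\mathit{loc}$. Since $\mathcal W$ is finite, the witnesses are defined by a $\Sigma$-formula $\omega$, which mentions neither $a$ nor $b$.

A witness exists exactly when the machine accepts. An accepting computation tree gives a finite tree which is a witness. Conversely, in a witness every open path extends to $\mathit{end}$, and both moves are present after each universal configuration. Backward induction along open paths shows that the machine accepts from each configuration they spell.

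We add a variable $g$, a variable $f$, and two tuples $q,q'$ of state bits, all outside $\Sigma$. Let $\mathit{init}$ say that $q$ is the initial state. Let $\mathit{step}$ say that the automaton can pass from $q$ to $q'$ on the current letter. Let $\mathit{copy}$ say that each successor falsifying $\mathit{init}$ has the current $q'$ as its $q$. For a formula $\eta$ over $\Sigma\cup\{g\}$ which is positive in $g$, let $\varphi_\eta$ be the conjunction of
$$a\to\Diamond((f\wedge\mathit{init})\vee g),\qquad g\to\eta,$$
$$f\to\mathit{step}\wedge\Big(\mathit{final}(q')\vee(\neg\mathit{end}\wedge\neg\mathit{loc})\vee\big(\neg\mathit{end}\wedge\mathit{copy}\wedge\Diamond(f\wedge\neg\mathit{init})\big)\Big).\tag{3}$$
Let $\hat g$ be the greatest fixpoint of $\eta$ in $g$. It is invariant under $\Sigma$-bisimulation.

**Lemma 11.2.** *For $\varphi_\eta$ and $\Sigma$, we have $G=[\neg a\vee\Diamond(\neg\omega\vee\hat g)]$.*

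*Proof.* In a global model of $\varphi_\eta$, the variable $g$ implies $\hat g$. Starting from a point satisfying $f\wedge\mathit{init}$, follow (3). We obtain an open path which is accepted by the automaton, or ends in a failure of $\mathit{end}\vee\mathit{loc}$, or can be continued forever. In each case the starting point is not a witness. Theorem 2 gives the inclusion from left to right.

Conversely, take a finite model satisfying $\neg a\vee\Diamond(\neg\omega\vee\hat g)$ everywhere. For each world $v$, create an idle copy satisfying $\neg f\wedge\mathit{init}$. Also create a copy $(v,q,q')$ satisfying $f$ whenever some open path from $v$ has a run which begins with the transition from $q$ to $q'$ and ends in a final state or at a failure of $\mathit{end}\vee\mathit{loc}$. All copies of $v$ keep its $\Sigma$-valuation, and they satisfy $g$ exactly when $v$ satisfies $\hat g$.

For each edge from $v$ to $u$, join every copy of $v$ to every copy of $u$ satisfying $\mathit{init}$. Also join $(v,q,q')$ to every existing copy $(u,q',q'')$. Because of the idle copies, projection is a $\Sigma$-bisimulation. Formula (3) holds by the choice of copies, and $g\to\eta$ holds because $\hat g$ is a fixpoint. Every world that is not a witness has a copy satisfying $f\wedge\mathit{init}$, so the first conjunct holds too. We have built a global model of $\varphi_\eta$, so all the original worlds are good. ∎

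**Proof of Theorem 11.** (1) Use the first construction with $\sigma$ the identity and with empty incidence. By Lemma 11.1, the $4^{2^h}$ selections give distinct prime implicates. The vocabulary has $O(h)$ symbols, so there are $h^{O(\ell)}$ formulae of length at most $\ell$. Some prime implicate therefore requires length $\Omega(2^h/\log h)$.

(2) Use an $h$-bit counter. Let $\mathit{count}$ say that there are no successors if the counter is maximal, and that otherwise all successors satisfy $b$ and carry the next counter value. Put
$$\varphi=(\neg a\vee\Diamond_1(b\wedge\mathit{zero}))\wedge(b\to\mathit{count}).$$
Let $Z$ be the set of types containing $b\wedge\mathit{zero}$. The limit clause $L=\{\neg a,\Diamond_1Z\}$ is sound and proper. It is definable, since a world satisfying $b\wedge\mathit{zero}$ is good exactly when it satisfies $\Box^{\le2^h}\varphi$.

To see that $L$ is minimal, let $L'$ be sound and imply $L$. By Lemma 9.2, apart from empty diamonds, $L'$ can contain only $\neg a$ and diamonds $\Diamond_1S$ with $S\subseteq Z$. A world with $\neg a\wedge\neg b$ and no successors is good, so $\neg a\in L'$. A world with $a\wedge\neg b$ whose only successor is a good $1$-successor of type $s\in Z$ is good, so $s\in U_1(L')$. Thus $L$ implies $L'$.

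Take a full binary tree of depth $2^h-1$, with a $1$-edge and a $2$-edge at each inner node. Label it with $b\wedge\neg a$ and the correct counter values. Attach it by a $1$-edge to a root satisfying $a\wedge\neg b$. This root lies in $[L]$. If we make $b$ false at one leaf, the root leaves $[L]$ and all other worlds remain in it.

A formula defining $[L]$ must therefore change its value at the root. So it has an occurrence of $b$ whose enclosing modalities spell the path to that leaf. The $2^{2^h-1}$ leaves need distinct occurrences.

(3) Use the second construction with a machine that has only existential states, counts through all values of its tape, and accepts. Fix a word $x_D\cdots x_0\in\mathcal W$, so that $x_0=\mathit{end}$ and $D\ge2^{2^h}$. Take
$$\eta=\neg\mathit{end}\wedge(\Box(b\to g)\vee\Box(\neg b\to g)).$$
Open paths from witnesses have bounded length. On witnesses, $\hat g$ therefore agrees with a fixed finite iterate of $\eta$. By Lemma 11.2, a single clause defines $G$, and this clause is prime.

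We build worlds on levels $0,\dots,D$. All worlds on level $i$ carry the letter $x_i$ and falsify $a$. Each comes in two copies, one for each value of $b$. Level $0$ contains only $A_0$, which has no successors. Level $i+1$ contains $A_{i+1},A_{i+1}^0,A_{i+1}^1$. The successors of $A_{i+1}$ are all worlds on level $i$. The successors of $A_{i+1}^c$ are the same, except for the copy of $A_i$ with $b=c$. By induction, each $A_i^c$ satisfies $\hat g$ and no $A_i$ does. All worlds on level $D$ are witnesses.

Say that a formula *isolates* a copy of $A_i$ if it holds there and nowhere else on level $i$. Read boxes as negated diamonds. Suppose a formula distinguishes copies of $A_{i+1}$ and $A_{i+1}^c$ with the same valuation. Then it has an outermost modal subformula $\Diamond\zeta$ which distinguishes them, and $\zeta$ isolates the copy of $A_i$ with $b=c$. A formula isolating a copy of $A_{i+1}$ needs two distinct such subformulae, one for each $c$. Hence isolating a copy of $A_i$ requires length at least $2^i$.

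Finally, take two roots with the same valuation, in which $a$ is true. Their only successors are the copies of $A_D$ and of $A_D^0$ with $b=0$, respectively. The first root is not good, but the second root and all worlds on the levels are. A formula defining $G$ distinguishes the roots, so one of its subformulae distinguishes $A_D$ from $A_D^0$. Its length is therefore at least $2^{D-1}$. ∎

**Proof of Theorem 12.** Let $\Sigma$ be full. First check in exponential time that $\lambda$ is an implicate. Form $L_\lambda$ by replacing the formula $\psi$ under each outermost modality of $\lambda$ with $\{t\in Q\mid\psi\in t\}$. Then $L_\lambda$ implies $\lambda$ and agrees with it on basic worlds, so it is sound. By Theorem 6, $\lambda$ is prime exactly when $L_\lambda$ is minimal and $[\lambda]\subseteq[L_\lambda]$.

Theorem 9 decides the first condition. For the second, $L_\lambda$ is equivalent to the result of replacing each such $\psi$ with $\psi\wedge\Box^*\varphi$, where $\Box^*$ ranges over all reachable worlds. The inclusion is thus a validity problem of polynomial size in propositional dynamic logic. That logic has the finite model property and is in EXPTIME (see Blackburn et al., 2001).

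For hardness, $\Diamond\bot$ is a prime implicate exactly when $\varphi$ has no global model. This problem is EXPTIME-hard for $\mathcal K$ (Spaan, 1993).

For arbitrary $\Sigma$, compare $[\lambda]$ with the class of each minimal candidate, as in Lemma 9.1. For hardness, take $\eta=\bot$ in Lemma 11.2. Then $\neg a\vee\Diamond\neg\omega$ defines $G$ and is the only prime implicate. If there is no witness, it is equivalent to $\neg a\vee\Diamond\top$. If there is a witness, make $a$ false throughout it and attach it to a root satisfying $a$. This root separates the two classes. So $\neg a\vee\Diamond\top$ is prime exactly when the machine rejects. ∎

**Proof of Theorem 13.** Carry out Section 3 with the global premise $\top$, keeping the subformulae of $\varphi$ and $\lambda$ in $C$. Now $Q$ is the set of all satisfiable types.

We first show that $P_n(w)=P(w)$. Repeat the construction in the proof of Theorem 2 on triples $(v,s,i)$ with $s\in P_i(v)$ and $1\le i\le n$. Edges for modalities in $\Sigma$ go from level $i$ to level $i-1$. From level $1$, they go to the successors of $v$ in the original model, expanded arbitrarily to the remaining symbols. Then $(v,s,i)$ is $\Sigma$-bisimilar to $v$ and agrees with $s$ on the members of $C$ of depth less than $i$. Theorem 2 gives the claim. Each limit literal $\theta$ is therefore equivalent to $\theta^n$.

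Call $L\subseteq\Delta$ a *local candidate* if it meets $\Delta(t)$ for every $t$ containing $\varphi$. Then $L^n$ is a local implicate. By Lemma 3, every local implicate over $\Sigma$ is implied by a clause of this form. So a local implicate $\lambda$ fails to be prime exactly when some local candidate $L$ implies $\lambda$ and $\lambda\wedge\neg L^n$ is satisfiable.

We guess $L$, which has exponential size. For $\theta\in L$, let $\tilde\theta$ result from replacing its set $S$, if any, by $\bigvee_{s\in S}\bigwedge s$. By Theorem 2, a world satisfies $\theta$ exactly when it is $\Sigma$-bisimilar to a point satisfying $\tilde\theta$. So $\theta$ implies $\lambda$ exactly when $\tilde\theta\models\lambda$. Each set $S$ occurring in $\Delta$ consists of all types containing certain members of $C$. Hence $\tilde\theta$ has an equivalent of polynomial length, and this test is in PSPACE.

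The formula $\lambda\wedge\neg L^n$ has depth at most $n+1$ and $2^{O(n)}$ distinct subformulae. If it is satisfiable, keeping one witness per modal subformula gives a tree model of that depth with branching $2^{O(n)}$. We guess this model, of size $2^{O(n^2)}$, and check it. So non-primality is in NEXPTIME.

For hardness, let $\Sigma$ consist of the modality and the variables of $\varphi_1$. It is coNEXPTIME-hard to decide whether every local $\Sigma$-consequence of $\varphi_1\wedge\varphi_2$ follows from $\varphi_1$ (Ghilardi, Lutz, Wolter, & Zakharyaschev, 2006). A clause implying $\Diamond\varphi_1$ is equivalent to some $\Diamond\psi$, and $\Diamond\psi\models\Diamond\psi'$ exactly when $\psi\models\psi'$ (Bienvenu, 2009a, Theorems 1 and 2). So the condition holds exactly when $\Diamond\varphi_1$ is a local prime implicate of $\Diamond(\varphi_1\wedge\varphi_2)$ over $\Sigma$. ∎

**Proof of Theorem 14.** *Upper bounds for full vocabularies.* By Theorem 6, **Covering** fails exactly when some candidate is minimal and not definable. We guess the candidate and apply Theorem 9.

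For **Equivalence**, call a description of a basic world *saturated* if, for some $t\subseteq C$, it has $X_r=B_r(t)$ for all $r$. There are exponentially many saturated descriptions. Given a basic world of type $t$, enlarge each $X_r$ to $B_r(t)$. This preserves its valuation, its type, and its true limit diamonds. It also preserves its true boxes from $\Delta$, because $\Box_rB_r(s)$ holds at a basic world exactly when every $\Diamond_r\zeta\in C$ true there belongs to $s$.

It therefore suffices to check Theorem 6(3) on saturated descriptions. For each one that falsifies $\varphi$, we guess a candidate which it falsifies, and we verify that the candidate is minimal and definable. This is a NEXPTIME procedure.

*Lower bounds for full vocabularies.* We reduce from succinct 3SAT, which is NEXPTIME-complete (see Papadimitriou, 1994). An instance is a circuit which returns the $e$-th literal of the $i$-th clause of a 3CNF formula $F$. We pad index sets as necessary and use the first construction.

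For **Covering**, let $i$ range over the variables of $F$, and let the vertices be its clauses. The leaves $(i,1)$ and $(i,2)$ stand for the two literals of variable $i$ and are incident with the clauses containing them. The leaf $(i,3)$ is incident with nothing. Let $\sigma$ add $1$ modulo $2^h$. Some selection covers the unique cycle exactly when $F$ is satisfiable. By Lemma 11.1, **Covering** holds exactly when $F$ is unsatisfiable.

For **Equivalence**, let $i$ range over the clauses of $F$, and let the vertices be the literals. Let $\sigma$ exchange each literal with its complement. The leaf $(i,e)$ is incident only with the $e$-th literal of clause $i$. A selection covers no cycle exactly when the literals it chooses are consistent. So $L_\alpha$ is definable whenever $|\alpha|\le1$, and it is definable for some total $\alpha$ exactly when $F$ is satisfiable.

Consider a basic world that is not good and satisfies $L_\emptyset$. It satisfies $\Diamond M$ and some $\Box\Gamma_i$, and it falsifies some $\Diamond\Lambda_{i,e}$. If it has a leaf successor, it falsifies $L_{\{(i,e)\}}$. Otherwise all of its successors are markers. Such worlds exist, and they falsify $L_\alpha$ exactly when $\alpha$ is total. By Theorem 6(3), **Equivalence** holds exactly when $F$ is satisfiable.

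*Upper bounds for arbitrary vocabularies.* We classify all candidates using Theorem 9, which decides **Covering**. For **Equivalence**, list the subsets of $\Delta$ which meet every minimal definable candidate and include no $\Delta(t)$. For each, test as in Lemma 9.1 whether it is the set of members of $\Delta$ true at some basic world. By (1) and Theorem 6(3), **Equivalence** fails exactly when one of these tests succeeds.

*Lower bounds for arbitrary vocabularies.* Take $\eta=\Diamond g$ in Lemma 11.2, so that $\hat g$ asserts the existence of an infinite path. If the machine rejects, the clause $\neg a\vee\Diamond\top$ defines $G$, and both properties hold.

If it accepts, take a witness which is a finite tree with $a$ false throughout. Attach it to a root satisfying $a$. Below one $\mathit{end}$-world, add a path of length $m$ on which $a$ is false. Form two models, one in which this path stops and one in which it ends in a loop. The roots are $\sim_m$-related and have only good successors, but only the second root is good. As in the proof of Theorem 8, no formula defines $G$. By **Finiteness**, **Equivalence** fails, and hence so does **Covering**. ∎
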